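\documentclass[reqno,12pt]{amsart}

\usepackage[letterpaper]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\lang}{\langle}
\newcommand{\rang}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\title[Stable coefficients of multiple Dirichlet series]{On the stable coefficients of Weyl group multiple Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Friedlander's theorem that, for every root system, degree, and twisting parameter, the stable coefficients of the Chinta--Gunnells $p$-part are the products of Gauss sums prescribed by Brubaker, Bump, and Friedberg. Each coefficient is obtained as a limit of the defining average in which a single term survives, so no recurrence relations are needed. The same limit bounds the support of the $p$-part. We also find the exact range of parameters in which the two $p$-parts are equal.
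\end{abstract}

\subjclass[2020]{Primary 11F68, 11M41; Secondary 20F55}
\keywords{Weyl group multiple Dirichlet series, stable case, Chinta--Gunnells action}

\maketitle

\section{Introduction}
\label{sec:intro}

A Weyl group multiple Dirichlet series is attached to a root system $\Phi$ of rank $r$, an integer $n\geq 1$, and a global field with enough roots of unity. It is a function of $r$ complex variables whose functional equations generate the Weyl group $W$ of $\Phi$. Its coefficients are twisted multiplicative, so the series is specified by one polynomial for each prime $p$, called the $p$-part.

We consider two definitions of this polynomial. For large $n$, the \emph{stable case}, Brubaker, Bump, and Friedberg \cite{wmds2,wmds4} place an explicit product of Gauss sums at each vertex of a polytope $\Pi_\theta$ and set all other coefficients equal to zero. For arbitrary $n$, Chinta and Gunnells \cite{CG} obtain a polynomial $N(\x;\ell)$ by averaging over an action of $W$ on rational functions. The coefficients of $N(\x;\ell)$ at the vertices of $\Pi_\theta$ are its \emph{stable coefficients}.

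Friedlander \cite[Theorem 4.1]{Fr} proved that the stable coefficients are those of \cite{wmds2,wmds4} for all $\Phi$ and $n$. Her proof follows that of Chinta, Friedberg, and Gunnells \cite{CFG}, who treated simply laced $\Phi$ with $n=2$. It derives recurrence relations among the coefficients from the functional equations, uses them in an induction to confine the support to $\Pi_\theta$, and uses them again to pass from vertex to vertex. Popa and Walsh \cite{PW} have recently simplified the recursive method for the related question of which coefficients determine an invariant function. Another way to reach the coefficients is through the theorem of Chinta, Gunnells, and Pusk\'as \cite[Theorems 3 and 4]{CGP}, which rewrites the average as a sum of metaplectic Demazure--Lusztig operators. That route requires the Hecke relations for these operators and two operator identities.

In this paper we read the stable coefficients directly from the average. The summand indexed by $w$ is a monomial, whose exponent is a vertex of $\Pi_\theta$, times a function that stays bounded in every generic direction (Lemma \ref{lem:terms}). If the variables degenerate in the Weyl chamber belonging to that vertex, this summand dominates the others, and its bounded factor tends to a product of Gauss sums (Proposition \ref{prop:limit}). Friedlander's theorem (Theorem \ref{thm:stable}) and her bound on the support (Theorem \ref{thm:support}) follow at once, independently of each other. We use no recurrence relations, functional equations, or Hecke operators for these results. From the theory of $p$-parts we need only the two facts from \cite{CG} that the statements presuppose: the action is well defined, and $N(\x;\ell)$ is a polynomial.

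To conclude that the two $p$-parts are equal in the stable case, one must also know that $N(\x;\ell)$ has no other coefficients. For this point \cite{Fr} refers to \cite{wmds2,wmds4}. We prove it directly in Theorem \ref{thm:vanish}, under a hypothesis that Proposition \ref{prop:sharp} shows to be necessary.

Our arguments have several precedents. Isolating the dominant term of a sum over $W$ is the classical way to find the extreme coefficients of Weyl characters and Hall--Littlewood polynomials. Inductions on the individual summands of the average are used in \cite[Theorem 2.4]{CFG} to find their denominators and in \cite[Theorem 3.5]{Fr} to bound their supports; see also \cite[Section 3]{PW}. What we add is their behavior at infinity. The proof of Theorem \ref{thm:vanish} imitates the familiar use of the linkage principle in the lowest alcove. For the role of affine Weyl groups in the metaplectic theory, see \cite{BP,SSV}.

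Section \ref{sec:prelims} recalls the definitions. Section \ref{sec:support} proves the limit formula and bounds the support, Section \ref{sec:stable} identifies the stable coefficients, and Section \ref{sec:unstable} decides when the remaining coefficients vanish.

\section{Preliminaries}
\label{sec:prelims}

Our conventions are those of \cite{CG,Fr}. Standard facts about root systems can be found in \cite{Hum}.

\subsection{Root systems}
Let $\Phi$ be irreducible and reduced, with simple roots $\alpha_1,\dots,\alpha_r$, simple reflections $\sigma_1,\dots,\sigma_r$, and root lattice $\Lambda$. Write $d(\sum k_i\alpha_i)=\sum k_i$ for the height. We scale the $W$-invariant inner product so that short roots have length one, and put $\lang\lambda,\alpha\rang=2(\lambda,\alpha)/(\alpha,\alpha)$. The set $\Phi(w)=\{\alpha>0: w\alpha<0\}$ has $l(w)$ elements, where $l$ is the length function. If $l(w\sigma_k)>l(w)$, then
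\begin{equation}
\label{eqn:inv}
\Phi(w\sigma_k)=\sigma_k\Phi(w)\sqcup\{\alpha_k\},\qquad
\Phi((w\sigma_k)^{-1})=\Phi(w^{-1})\sqcup\{w\alpha_k\}.
\end{equation}

A twisting parameter $\ell=(l_1,\dots,l_r)\in\Z_{\geq0}^r$ determines the weight $\theta$ with $\lang\theta,\alpha_k\rang=l_k+1$, and the action $w\bullet\beta=w(\beta-\theta)+\theta$ on $\Lambda$. Thus
\[
\sigma_k\bullet\beta=\sigma_k\beta+(l_k+1)\alpha_k=\beta+\delta_k(\beta)\alpha_k,
\qquad \delta_k(\beta):=\lang\theta-\beta,\alpha_k\rang.
\]
Put $\lambda_w=\theta-w^{-1}\theta$, and let $\Pi_\theta$ be the convex hull of these points. For all $w$ and $k$ we have
\begin{equation}
\label{eqn:vertex}
\sigma_k\bullet\lambda_w=\lambda_{w\sigma_k},\qquad
\delta_k(\lambda_w)=\lang\theta,w\alpha_k\rang.
\end{equation}
By \eqref{eqn:inv}, \eqref{eqn:vertex}, and induction on the length, $\lambda_w$ is a nonnegative integer combination of simple roots, of height
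\begin{equation}
\label{eqn:height}
d(\lambda_w)=\sum_{\alpha\in\Phi(w^{-1})}\lang\theta,\alpha\rang.
\end{equation}
In particular $\lambda_w\neq0$ if $w\neq1$.

\subsection{Gauss sums}
Fix a prime $p$, of norm $q$, in a global field containing the $2n$th roots of unity. Let $g_i(c,p^b)$ be the Gauss sum formed with the $i$th power of the $n$th power residue symbol. The number $g_i:=g_i(1,p)$ depends only on $i$ modulo $n$. It equals $-1$ if $n\mid i$, and satisfies $g_ig_{-i}=q$ otherwise. For $b\geq1$,
\begin{equation}
\label{eqn:gauss}
g_i(p^{b-1},p^b)=q^{b-1}g_{ib}.
\end{equation}
Set $g_i^*=-1$ if $n\mid i$ and $g_i^*=g_i/q$ otherwise. For $w\in W$ we abbreviate
\[
G_w=\prod_{\alpha\in\Phi(w^{-1})}g_{\|\alpha\|^2\lang\theta,\alpha\rang}.
\]

\subsection{Construction of $p$-parts}
Let $\tilde A$ be the fraction field of the group algebra $\C[\Lambda]$, whose monomials we denote by $\x^\lambda$. It is convenient to rescale them:
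\[
\y^\lambda=q^{d(\lambda)}\x^\lambda.
\]
The change of variables $f(\x)\mapsto f(\sigma_k\x)$ of \cite{CG} is then the automorphism $\y^\lambda\mapsto\y^{\sigma_k\lambda}$, which we write as $f\mapsto f^{\sigma_k}$.

Put $n(\alpha)=n/\gcd(n,\|\alpha\|^2)$, and let $\Lambda'$ be the $W$-stable lattice spanned by the vectors $n(\alpha)\alpha$, $\alpha\in\Phi$. Let $\tilde A_0$ be the fraction field of $\C[\Lambda']$, and let $\tilde A_\beta=\y^\beta\tilde A_0$. Then $\tilde A=\bigoplus_{\beta\in\Lambda/\Lambda'}\tilde A_\beta$.

Whenever an index $k$ is fixed, we write
\[
t=\y^{\alpha_k},\qquad m=n(\alpha_k),
\]
and let $(\delta)_m\in\{0,\dots,m-1\}$ be the residue of an integer $\delta$ modulo $m$. For $f\in\tilde A_\beta$ and $\delta=\delta_k(\beta)$, set
\begin{equation}
\label{eqn:act}
f|_\ell\sigma_k=t^{l_k+1}\,
\frac{(1-1/q)\,t^{-(\delta)_m}-g^*_{\|\alpha_k\|^2\delta}\,t^{-m}(1-t^m)}{1-t^m/q}\,f^{\sigma_k},
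\end{equation}
and extend additively to $\tilde A$. This is \cite[Definition 3.1]{CG}, written in the variables $\y$. By \cite[Theorem 3.2]{CG}, these operators generate a right action of $W$. Define
\begin{gather*}
j(w)=\prod_{\alpha\in\Phi(w)}\bigl(-\y^{n(\alpha)\alpha}\bigr),\qquad
T_w=j(w)\,(1|_\ell w),\\
\Delta=\prod_{\alpha>0}\bigl(1-\y^{n(\alpha)\alpha}\bigr),\qquad
D=\prod_{\alpha>0}\bigl(1-q^{-1}\y^{n(\alpha)\alpha}\bigr).
\end{gather*}
The Chinta--Gunnells $p$-part is
\begin{equation}
\label{eqn:N}
N=N(\x;\ell)=\frac{D}{\Delta}\sum_{w\in W}T_w.
\end{equation}
By \cite[Theorem 3.5]{CG}, $N$ is a polynomial and $N/D$ is invariant under the action. The invariance will be used only in Proposition \ref{prop:sharp}. We write $N=\sum_\lambda a_\lambda\x^\lambda$.

\section{The support of $N(\x;\ell)$}
\label{sec:support}

We first describe the shape of each summand $T_w$, and then take a limit in \eqref{eqn:N}.

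\subsection{The summands}
Let $S_kf=-t^m(f|_\ell\sigma_k)$. For $f\in\tilde A_\beta$ and $\delta=\delta_k(\beta)$, formula \eqref{eqn:act} becomes
\begin{equation}
\label{eqn:step}
S_kf=\bigl(U_\delta(t)+V_\delta(t)\bigr)\,t^{l_k+1}f^{\sigma_k},
\end{equation}
where
\[
U_\delta(t)=g_{\|\alpha_k\|^2\delta}\,\frac{1-t^m}{q-t^m},\qquad
V_\delta(t)=\frac{(1-q)\,t^{m-(\delta)_m}}{q-t^m}\qquad\text{if } m\nmid\delta,
\]
and $U_\delta=-1$, $V_\delta=0$ if $m\mid\delta$. The second case comes from the identity $(1-q)t^m-q(1-t^m)=-(q-t^m)$. In both cases $U_\delta$ and $V_\delta$ are finite at $t=0$, and
\begin{equation}
\label{eqn:infty}
U_\delta(\infty)=g_{\|\alpha_k\|^2\delta},\qquad V_\delta(\infty)=0.
\end{equation}
Since $U_\delta(t)\in\tilde A_0$ and $V_\delta(t)\in\tilde A_{-\delta\alpha_k}$, the $U$-part of \eqref{eqn:step} lies in $\tilde A_{\sigma_k\bullet\beta}$ and the $V$-part lies in $\tilde A_\beta$.

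\begin{lem}
\label{lem:terms}
The function $T_w$ is a finite sum of terms of the form
\[
\y^{\lambda_w}\prod_{\alpha\in\Phi(w)}R_\alpha(\y^\alpha),
\]
where the $R_\alpha$ are rational functions of one variable, finite at $0$ and at $\infty$. Each term lies in $\tilde A_{\lambda_u}$ for some $u\in W$. One term, called principal, has $u=w$ and $\prod R_\alpha(\infty)=G_w$. All other terms have $\prod R_\alpha(\infty)=0$.
\end{lem}

\begin{proof}
We have $T_1=1$. Suppose that the lemma holds for $w$ and that $l(w\sigma_k)>l(w)$. Since $j(w)\in\tilde A_0$, and $j(w\sigma_k)=-t^mj(w)^{\sigma_k}$ by \eqref{eqn:inv}, we have $T_{w\sigma_k}=S_kT_w$. By \eqref{eqn:step} and \eqref{eqn:vertex}, the operator $S_k$ takes a term of $T_w$ lying in $\tilde A_{\lambda_u}$ to
\[
\y^{\lambda_{w\sigma_k}}\bigl(U_\delta(\y^{\alpha_k})+V_\delta(\y^{\alpha_k})\bigr)
\prod_{\alpha\in\Phi(w)}R_\alpha(\y^{\sigma_k\alpha}),
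\qquad \delta=\lang\theta,u\alpha_k\rang.
\]
By \eqref{eqn:inv}, this is a sum of two terms of the required form. They lie in $\tilde A_{\lambda_{u\sigma_k}}$ and $\tilde A_{\lambda_u}$, respectively. Take the $U$-part of the image of the principal term as the new principal term. By \eqref{eqn:infty} and \eqref{eqn:inv}, its product of values at infinity is $G_w\,g_{\|\alpha_k\|^2\lang\theta,w\alpha_k\rang}=G_{w\sigma_k}$. Every other new term has a factor vanishing at infinity, either $V_\delta$ or an inherited one.
\end{proof}

\subsection{A limit formula}
Call $\xi\in\Lambda\otimes\R$ \emph{generic} if $\lambda\mapsto(\xi,\lambda)$ is injective on $\Lambda$. Generic vectors are dense, and each lies in one of the open Weyl chambers
\[
\mathcal C_w=\{\xi:(w\xi,\alpha)<0\text{ for all }\alpha>0\},\qquad w\in W.
\]

\begin{prop}
\label{prop:limit}
Let $w\in W$, and let $\xi\in\mathcal C_w$ be generic. Then
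\begin{equation}
\label{eqn:limit}
\lim_{s\to+\infty}\ \sum_\lambda a_\lambda\,q^{-d(\lambda)}s^{(\xi,\lambda-\lambda_w)}=q^{-l(w)}G_w.
\end{equation}
Consequently $a_{\lambda_w}=q^{d(\lambda_w)-l(w)}G_w$, and $a_\lambda=0$ whenever $(\xi,\lambda)>(\xi,\lambda_w)$.
\end{prop}

\begin{proof}
The sum in \eqref{eqn:limit} is the value of $\y^{-\lambda_w}N$ at the point $\y^\lambda=s^{(\xi,\lambda)}$. We compute its limit from
\[
\y^{-\lambda_w}N=\frac{D}{\Delta}\sum_{u\in W}\y^{\lambda_u-\lambda_w}\cdot\y^{-\lambda_u}T_u.
\]
For a positive root $\alpha$ we have $(\xi,\alpha)=(w\xi,w\alpha)$, so $\y^\alpha$ tends to $\infty$ if $\alpha\in\Phi(w)$ and to $0$ otherwise. Hence $D/\Delta\to q^{-l(w)}$. By Lemma \ref{lem:terms}, each $\y^{-\lambda_u}T_u$ has a finite limit, and this limit is $G_w$ when $u=w$. When $u\neq w$,
\[
(\xi,\lambda_u-\lambda_w)=(w\xi,\lambda_{uw^{-1}})<0,
\]
so $\y^{\lambda_u-\lambda_w}\to0$. This proves \eqref{eqn:limit}.

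The sum in \eqref{eqn:limit} is finite, and its exponents are distinct because $\xi$ is generic. Since it converges, no positive power of $s$ occurs in it, and its limit is the coefficient of $s^0$. This gives the last two assertions.
\end{proof}

\subsection{Support of $p$-parts}
The vanishing statement in the proposition gives \cite[Theorem 3.2]{Fr}.

\begin{thm}
\label{thm:support}
If $\lambda\notin\Pi_\theta$, then $a_\lambda=0$.
\end{thm}

\begin{proof}
The vectors $\xi$ with $(\xi,\lambda)>(\xi,\lambda_w)$ for all $w$ form a nonempty open set. Apply Proposition \ref{prop:limit} to a generic vector in this set.
\end{proof}

\begin{rem*}
By Lemma \ref{lem:terms}, every exponent in the Taylor series of $T_w$ is $\lambda_w$ plus a sum of roots in $\Phi(w)$. For generic $\xi\in\mathcal C_w$, the function $(\xi,\cdot)$ is at least $(\xi,\lambda_w)$ at such points, and $(\xi,\lambda_w)$ is its maximum on $\Pi_\theta$. So the Taylor series of $\Delta N/D=\sum T_w$ has no exponent in the interior of $\Pi_\theta$. This recovers \cite[Theorem 3.5]{Fr}.
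\end{rem*}

\section{Stable coefficients}
\label{sec:stable}

The coefficient that Brubaker, Bump, and Friedberg \cite{wmds2,wmds4} attach to the vertex $\lambda_w=\theta-w^{-1}\theta$ is
\[
A_{\lambda_w}=\prod_{\alpha\in\Phi(w^{-1})}
g_{\|\alpha\|^2}\bigl(p^{\lang\theta,\alpha\rang-1},p^{\lang\theta,\alpha\rang}\bigr).
\]
We can now prove the main result, \cite[Theorem 4.1]{Fr}.

\begin{thm}
\label{thm:stable}
For every $\Phi$, $n$, and $\ell$, and every $w\in W$, we have $a_{\lambda_w}=A_{\lambda_w}$.
\end{thm}

\begin{proof}
By \eqref{eqn:gauss} and \eqref{eqn:height}, $A_{\lambda_w}=q^{d(\lambda_w)-l(w)}G_w$. By Proposition \ref{prop:limit}, this is $a_{\lambda_w}$.
\end{proof}

The normalization $a_0=1$, from which the inductions of \cite{CFG,Fr} start, is the case $w=1$.

\section{Unstable coefficients}
\label{sec:unstable}

It remains to decide when $N$ has no coefficients other than the stable ones. The relevant form of the stability condition is
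\begin{equation}
\label{eqn:stability}
\lang\theta,\alpha\rang\leq n(\alpha)\qquad\text{for all }\alpha>0.
\end{equation}
For fixed $\Phi$ and $\ell$ it holds for all large $n$. In type $A$ it reads $n\geq\sum_i(l_i+1)$, which is the bound recorded in \cite[Section 4]{Fr}.

\begin{thm}
\label{thm:vanish}
If \eqref{eqn:stability} holds, then $N(\x;\ell)=\sum_{w\in W}A_{\lambda_w}\x^{\lambda_w}$. That is, the $p$-part of \cite{CG} equals that of \cite{wmds2,wmds4}.
\end{thm}

We use the standard fundamental domain of an affine Weyl group \cite[Sections 4.2 and 4.8]{Hum}. If $\Psi$ is an irreducible reduced root system with Weyl group $W$ and coroot lattice $M$, then every orbit of $W\ltimes M$ contains exactly one point $\mu$ with $0\leq(\mu,\gamma)\leq1$ for all positive $\gamma\in\Psi$.

In our situation the long roots, if any, have squared length $2$ or $3$. So either $n(\alpha)=n$ for all $\alpha$, or $n(\alpha)=n/\|\alpha\|^2$ for all $\alpha$. The vectors $n(\alpha)\alpha$ therefore form a rescaled copy of $\Phi$ or of its dual. Taking them as the coroots of $\Psi$, we see that every orbit of $W\ltimes\Lambda'$ contains exactly one point of the closed alcove
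\[
\mathcal A=\{\mu: 0\leq\lang\mu,\alpha\rang\leq n(\alpha)\text{ for all }\alpha>0\}.
\]
Condition \eqref{eqn:stability} says that $\theta\in\mathcal A$.

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
Suppose that $a_\lambda\neq0$, and let $\mu$ be the dominant $W$-conjugate of $\theta-\lambda$. Since $D/\Delta\in\tilde A_0$, Lemma \ref{lem:terms} gives $\lambda\in\lambda_u+\Lambda'$ for some $u$. Hence $\mu$ lies in the $W\ltimes\Lambda'$-orbit of $\theta$.

By Theorem \ref{thm:support}, $\mu$ lies in the convex hull of $W\theta$. The inequalities $|\lang\,\cdot\,,\alpha\rang|\leq n(\alpha)$, $\alpha\in\Phi$, hold on $W\theta$ and hence at $\mu$. Thus $\mu\in\mathcal A$, which forces $\mu=\theta$. So $\lambda$ is one of the $\lambda_w$, and Theorem \ref{thm:stable} gives its coefficient.
\end{proof}

The comparison of the two $p$-parts is now complete. We finish by showing that no weaker stability condition would suffice.

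\begin{prop}
\label{prop:sharp}
If \eqref{eqn:stability} fails, then $a_\lambda\neq0$ for some $\lambda$ that is not one of the $\lambda_w$.
\end{prop}

\begin{proof}
Write a root violating \eqref{eqn:stability} as $w\alpha_k$, so that $\delta:=\delta_k(\lambda_w)>m$. Since $D^{\sigma_k}/D=(q-t^{-m})/(q-t^m)$, the invariance of $N/D$ gives
\[
(1-qt^m)N=(q-t^m)S_kN.
\]
By \eqref{eqn:step}, the operator $(q-t^m)S_k$ preserves the Laurent polynomials supported on any coset of $\Z\alpha_k$. So the same equation holds for the part of $N$ supported on $\lambda_w+\Z\alpha_k$.

Suppose that $N$ is supported on the points $\lambda_u$. These lie on a sphere, so the only ones in this coset are $\lambda_w$ and $\lambda_w+\delta\alpha_k$. The part of $N$ in question is then $\y^{\lambda_w}(a+bt^\delta)$, with $ab\neq0$ by Theorem \ref{thm:stable}. Writing $H_{\pm}=U_{\pm\delta}+V_{\pm\delta}$, we obtain
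\[
(1-qt^m)(a+bt^\delta)=(q-t^m)\bigl(at^\delta H_+(t)+bH_-(t)\bigr).
\]
Both $(q-t^m)H_\pm(t)$ are polynomials of degree at most $m<\delta$. Comparing terms of degree at most $m$ gives $a(1-qt^m)=b(q-t^m)H_-(t)$, whence $H_-(\infty)/H_-(0)=q^2$. But by the definition of $U_{-\delta}$ and $V_{-\delta}$, this ratio is $1$ if $m\mid\delta$ and $q$ otherwise. This is a contradiction.
\end{proof}

\end{document}
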